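\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\m}{{\bar m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dw}{\partial_\omega}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\mo}{mo}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\rank}{rank}

\title{\bf Smooth quasi-periodicity from continuous lifts\\
in relative quasi-periodic tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
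Fass\`o, Garc\'{\i}a-Naranjo and Giacobbe showed that the flow in a
relative quasi-periodic torus of a system with compact symmetry is
quasi-periodic if the generators of the reduced torus have smooth
invariant lifts that commute with each other and with the dynamics. We
prove that continuous lifts suffice: if their phases satisfy a
Diophantine condition, they are automatically smooth, and they are
analytic if the system is. This holds for every Lie group, every
principal bundle and any number of frequencies, with no smallness
assumption. The Diophantine condition cannot be weakened. For a compact
group, continuous lifts exist if and only if one trajectory is Lyapunov
stable. As a consequence, a smooth quasi-periodic linear system that is
continuously conjugate to a Diophantine constant one is smoothly
conjugate to it. Results of this kind were previously available near
constant systems and for flows with two frequencies.
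\end{abstract}

\section{Introduction}

\subsection{Relative quasi-periodic tori and rigidity}

A vector field that is invariant under a free action of a Lie group $G$
can be studied by solving the reduced system first and reconstructing
the motions afterwards. If $G$ is compact, the motions that lie over a
reduced equilibrium or periodic orbit are quasi-periodic
\cite{field,krupa}. This is no longer true in a {\it relative
quasi-periodic torus}, the set that lies over a reduced torus of
dimension $k\ge2$ with linear flow. There the flow may even be ergodic,
already for $G=\mathrm{SO}(3)$ and Diophantine reduced frequencies
\cite{eliasson}.

Zenkov and Bloch \cite{zenkov} obtained quasi-periodicity from the
reducibility of the reconstruction equation. Fass\`o,
Garc\'{\i}a-Naranjo and Giacobbe \cite{FGG} gave a geometric criterion,
the existence of commuting invariant lifts of the generators of the
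reduced torus, and described the resulting fibration by invariant tori.
Both criteria presuppose a {\it smooth} solution of a problem with small
divisors. A related criterion asks that the flow be bounded in every
$C^r$ norm, see \cite{krik-ast} and \cite[Theorem 3.8]{kar-mem}.

Whether a solution of low regularity must be smooth is the problem of
{\it differentiable rigidity}. To our knowledge it has been solved in
two situations. For systems close to a constant one, KAM methods show
that even a measurable conjugacy to a Diophantine constant is regular;
see Hou and You \cite{HY} and Hou and Popov \cite{HP} for $\mathrm U(n)$,
and Karaliolios \cite{kar-rig} for compact groups. For $k=2$, that is,
for cocycles over a circle rotation, renormalization removes the
closeness assumption; see Krikorian \cite{krik-sl2} and Fayad and
Krikorian \cite{FK09} for $\mathrm{SL}(2,\R)$, and \cite{HP,kar-rig} for
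compact groups and recurrent Diophantine rotations. These
renormalization arguments are confined to a one-dimensional base, and we
know of no general global result for $k\ge3$.

\subsection{Our results}

We replace the smooth lifts of \cite{FGG} by a continuous action of
$\R^k$. Our main result is that this action is smooth whenever its
phases satisfy a Diophantine condition (Theorem \ref{th1}). The
dimension $k$, the group and the bundle are arbitrary, and the vector
field need not be close to any model. The result also holds in the
analytic class and, with a loss of derivatives, in finite smoothness.

For compact groups this gives a criterion that involves a single motion.
If one trajectory is Lyapunov stable, then the relative torus is fibered
by topological tori with linear flow. If their frequencies are
Diophantine, the whole structure is smooth (Theorem \ref{th2}). Our
arithmetic condition is exactly the right one: for any phases that
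violate it there is a counterexample (Theorem \ref{th3}). In terms of
reducibility, we obtain global differentiable rigidity for continuous
conjugacies in all dimensions (Corollary \ref{cor}).

The proof does not try to construct a conjugacy. It takes the given
continuous one and divides off its low frequencies, one scale at a time.
Since smoothing commutes with the derivative along the reduced flow, the
error left at each scale is a commutator, which decays as fast as the
smoothness of the vector field allows. Small divisors enter only after
this decay has been established. Multiplicative Littlewood--Paley
constructions of a similar kind are used for wave maps \cite{tao}, and
the way regularity is gained is that of paradifferential calculus
\cite{bony}, which Alazard and Shao \cite{AS} have applied to
perturbative reducibility.

\subsection{Comments}

For compact $G$, the strongest statement one could hope for would assume
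only a {\it measurable} conjugacy. We have neither proved nor disproved
it. We prove it for conjugacies of vanishing mean oscillation and, for
almost every frequency vector with $k\ge3$, for conjugacies of Sobolev
class $W^{1,p}$ with $p>k-2$ (Theorem \ref{th4}). Thus the measurable
theorems of \cite{HY,HP,kar-rig}, in the situations where they apply,
are not contained in ours.

Fayad and Krikorian ask whether a topological conjugacy between a smooth
diffeomorphism of a torus and a Diophantine translation is necessarily
smooth \cite[Question 1]{FK18}. Theorem \ref{th2} answers the analogous
question for the flows considered here. We use the symmetry in an
essential way and make no claim about the general case.

\section{Reconstruction theorems}

\subsection{Statements}

Let a Lie group $G$, with Lie algebra $\g\ne0$, act freely and properly
on a manifold $\cR$ with quotient $\pi:\cR\to\T^k=\R^k/\Z^k$. We write
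the action with a dot. Let $X$ be a $G$-invariant vector field on $\cR$
that projects to a constant nonresonant vector $\omega\in\R^k$, and let
$\Phi_t$ be its flow. Smooth means $C^\infty$, and these data are smooth
unless otherwise stated. A vector $\Omega$ is {\it Diophantine}, with
exponent $\tau$, if $|\Omega\cdot n|\ge c|n|^{-\tau}$ for some $c>0$ and
all integer vectors $n\neq0$.

A {\it lifted action} is a continuous action $\Theta$ of $\R^k$ on $\cR$
that commutes with $G$ and satisfies
$$
  \pi(\Theta_x(m))=\pi(m)+x \,,\qquad \Theta_{t\omega}=\Phi_t \,.
$$
The hypothesis of \cite{FGG} amounts to the existence of a {\it smooth}
lifted action, whose infinitesimal generators are the commuting lifts.

Fix $\m\in\pi^{-1}(0)$. The relation $\Theta_z(\m)=\rho(z).\m$ defines a
homomorphism $\rho:\Z^k\to G$, whose values we call the {\it phases}.
The map $\theta(x)=\Theta_x(\m)$ satisfies, for $z\in\Z^k$ and $t\in\R$,
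\begin{equation}\label{theta}
  \pi(\theta(x))=x \ (\mathrm{mod}\,1) \,,\quad
  \theta(x+z)=\rho(z).\theta(x) \,,\quad
  \theta(x+t\omega)=\Phi_t(\theta(x)) \,.
\end{equation}
Conversely, a continuous solution $\theta:\R^k\to\cR$ of (\ref{theta})
defines a lifted action by $\Theta_y(g.\theta(x))=g.\theta(x+y)$. The
maps $\Theta$ and $\theta$ have the same regularity.

Let $\Sigma_\rho$ be the set of $\lambda\in\C^k$ for which some nonzero
$v\in\g_\C$ satisfies $\Ad_{\rho(z)}v=e^{2\pi i\lambda\cdot z}v$ for all
$z\in\Z^k$. It is a finite union of cosets of $\Z^k$. Our arithmetic
condition is that, for some $c,\tau>0$,
\begin{equation}\label{D}
  |\omega\cdot\lambda|\ge c\,|\lambda|^{-\tau}
  \qquad\text{for all but finitely many }\lambda\in\Sigma_\rho \,.
  \tag{D}
\end{equation}

\begin{theorem}\label{th1}
Let $\Theta$ be a lifted action whose phases satisfy {\rm(\ref{D})}.
\begin{itemize}
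\item[i.] $\Theta$ is smooth. If the data are real analytic, so is
$\Theta$.
\item[ii.] If $X$ is only of class $C^r$, with $r$ an integer larger
than $\sigma=\tau\dim G+k/2$, then $\Theta$ is of class $C^s$ for every
real $0\le s<r-\sigma$. If $G$ is compact and $\omega$ is Diophantine
with exponent $\tau$, this holds with $\sigma=\tau$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{th2}
Let $G$ be compact. The following conditions are equivalent: {\rm(a)}
some trajectory of $X$ is Lyapunov stable for $t\ge0$; {\rm(b)} some
trajectory is Bohr almost periodic; {\rm(c)} there is a lifted action.
If they hold, there are a closed abelian subgroup $A\subset G$ of
dimension $d\le\rank G$, a nonresonant $\Omega\in\R^{k+d}$ and a free
continuous action of $\T^{k+d}$ on $\cR$, commuting with $G$, such that:
\begin{itemize}
\item[i.] $\Phi_t$ is the action of $t\Omega$, and the space of orbits
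of $\T^{k+d}$ is $G/A$.
\item[ii.] If some lifted action is smooth, then $\cR\to G/A$ is a
smooth principal $\T^{k+d}$-bundle. This is the case if $\Omega$ is
Diophantine. For analytic data the same holds with `analytic' in place
of `smooth'.
\item[iii.] The flow on each orbit is finitely covered by a linear flow
with frequencies $(\omega/q,\nu)$, where $\nu\in\R^d$ and $q$ is the
exponent of the group of components of $A$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{th3}
Let $G$ be a Lie group, $\omega$ a nonresonant vector and
$\rho:\Z^k\to G$ a homomorphism for which {\rm(\ref{D})} fails. Then
there is a smooth system $(\cR,X)$, with reduced frequencies $\omega$,
that has a lifted action with phases $\rho$ but no lifted action of
class $C^1$.
\end{theorem}

For the last statement we use a $G$-invariant Riemannian distance on
$\cR$. We write $\av_B$ for the average over a ball $B\subset\R^k$, and
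$\mo(\theta,B)$ for the average of $\dist(\theta(y),\theta(y'))$ over
$y,y'\in B$. Let $Q=[0,1]^k$.

\begin{theorem}\label{th4}
Let $G$ be compact and connected and let $\rho$ satisfy {\rm(\ref{D})}.
Let $\theta$ be a measurable map that satisfies {\rm(\ref{theta})}, for
each $z$ and $t$, at almost every $x$. Then $\theta$ agrees almost
everywhere with a smooth map in each of the following cases:
\begin{itemize}
\item[i.] $\sup_x\mo(\theta,B(x,h))\to0$ as $h\to0$.
\item[ii.] $\dist(z,\R\omega)\ge c/|z|$ for some $c>0$ and all nonzero
$z\in\Z^k$, and for some $p\ge1$
$$
  \int_Q\dist(\theta(x+y),\theta(x))^p\,dx=o(|y|^{k-2})
  \qquad\text{as } y\to0 \,.
$$
\end{itemize}
\end{theorem}

\subsection{Comments on Theorems 1 and 2}

Condition (\ref{D}) involves only the adjoint action of the phases. It
allows exact resonances, Jordan blocks and eigenvalues off the unit
circle. If the phases are central, it says that $\omega$ is Diophantine.

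The value $\sigma=\tau$ is the loss of derivatives in the scalar
equation $\dw U=F$, which is the case $G=S^1$. It cannot be lowered in
general: if $|\omega\cdot n_j|\le C|n_j|^{-\tau}$ along a lacunary
sequence, then $F=\sum j^{-2}|n_j|^{-r}\cos(2\pi n_j\cdot x)$ is $C^r$
and $U$ is not $C^s$ for any $s>r-\tau$.

If a smooth lifted action is given, Theorem \ref{th2} needs no
arithmetic assumption and yields the fibration by minimal tori of
\cite[Theorem 2]{FGG}. We prove this part again, because the argument in
\cite{FGG} places the phases in a torus of $G$, which is not always
possible (see Example 2). The new assertion is that (a), with a
Diophantine condition, is enough.

\subsection{Comments on Theorems 3 and 4}

For $G=\mathrm{SU}(2)$, systems that are reducible to Liouville
constants only with finite regularity were constructed by Karaliolios,
see \cite{kar-spec}. Theorem \ref{th3} uses the same type of successive
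conjugations and treats every $G$, $\omega$ and $\rho$.

For $k\ge3$ the condition on $\omega$ in Theorem \ref{th4}.ii holds
almost everywhere, because $\sum_{z\ne0}|z|^{-2(k-1)}$ converges. The
integral condition holds for maps of class $W^{1,p}$ with $p>k-2$ and,
if $k=3$, of class $H^{1/2}$. For $k=2$ it holds for every measurable
map, while the condition on $\omega$ says that $\omega_1/\omega_2$ is of
constant type.

\section{Comparison with reducibility}

\subsection{Continuous and smooth reducibility}

\begin{corollary}\label{cor}
Let $G$ be a Lie group and $c,\tau>0$.
\begin{itemize}
\item[i.] Let $\xi:\T^k\to\g$ be smooth, $\eta\in\g$, and $a:\T^k\to G$
continuous. Assume that $h=g\,a(\varphi)^{-1}$ conjugates the flow of
$\dot\varphi=\omega$, $\dot g=g\xi(\varphi)$ to that of
$\dot\varphi=\omega$, $\dot h=h\eta$. If
$|2\pi i\,\omega\cdot n+\mu|\ge c|n|^{-\tau}$ for all eigenvalues $\mu$
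of $\ad\eta$ and all large $n\in\Z^k$, then $a$ is smooth.
\item[ii.] Let $(\alpha,1)\in\R^k$ be nonresonant, and let
$M:\T^{k-1}\to G$ be smooth. Assume that
$M(\varphi)=b(\varphi+\alpha)M_0b(\varphi)^{-1}$ with $M_0\in G$ and $b$
continuous. If $|e^{2\pi in\cdot\alpha}-\mu|\ge c|n|^{-\tau}$ for all
eigenvalues $\mu$ of $\Ad_{M_0}$ and all large $n\in\Z^{k-1}$, then $b$
is smooth.
\end{itemize}
If $\xi$ or $M$ is real analytic, so is $a$ or $b$.
\end{corollary}

\begin{proof}
i. Take a linear form $f$ on $\R^k$ with $f(\omega)=1$. On
$\cR=\T^k\times G$ the map $\theta(x)=(x,e^{f(x)\eta}a(x))$ satisfies
(\ref{theta}) with $\rho(z)=e^{f(z)\eta}$. The elements of $\Sigma_\rho$
are given by $2\pi i\lambda=\mu f+2\pi in$, so (\ref{D}) holds and
Theorem \ref{th1} applies.

ii. Let $\cR$ be the quotient of $\T^{k-1}\times G\times\R$ by
$(\varphi,g,t+1)\sim(\varphi+\alpha,gM(\varphi)^{-1},t)$, with
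$\pi=(\varphi+t\alpha,t)$, $X=\partial_t$ and $\omega=(\alpha,1)$. The
map $\theta(y,t)=[y-t\alpha,b(y-t\alpha)^{-1},t]$ satisfies
(\ref{theta}) with $\rho(z)=M_0^{-z_k}$. Here $\Sigma_\rho$ consists of
the pairs $(n,\lambda')$ such that $e^{-2\pi i\lambda'}$ is an
eigenvalue of $\Ad_{M_0}$, so (\ref{D}) holds again.
\end{proof}

\subsection{Examples}

{\it Example 1.} Let $G=\mathrm{SL}(2,\R)$ and let $\alpha\in\R^{k-1}$
be such that $(\alpha,1)$ is Diophantine. The condition in Corollary
\ref{cor}.ii holds if $M_0$ is hyperbolic or parabolic. It also holds if
$M_0$ is a rotation by $2\pi\nu$ and $2\nu$ is either Diophantine with
respect to $\alpha$ or in $\Z+\Z^{k-1}\cdot\alpha$. So the
differentiable rigidity proved in \cite{krik-sl2} for almost every
circle rotation holds for every Diophantine translation of a torus.

\medskip\noindent
{\it Example 2.} For any $\rho$, let $\cR_\rho$ be the quotient of
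$\R^k\times G$ by $(x+z,g)\sim(x,g\rho(z))$. The translations of $\R^k$
induce a smooth lifted action for the vector field $\dw$. Take $k=2$,
$G=\mathrm{SO}(3)$, and the phases $\mathrm{diag}(1,-1,-1)$ and
$\mathrm{diag}(-1,1,-1)$. They generate a group $A\cong\Z_2^2$ that lies
in no torus of $G$. The trajectories are dense in 2-tori with
frequencies $\omega/2$. No group
$\Z\omega_1+\Z\omega_2+\Z\nu$ contains both $\omega_1/2$ and
$\omega_2/2$. Hence the frequencies cannot be put in the form
$(\omega,\nu)$ of \cite[Theorem 1]{FGG}, which requires the additional
assumption that the phases lie in a torus. The integer $q$ in Theorem
\ref{th2} accounts for this.

\section{Proof of the theorems}

\subsection{Twisted functions and the linear equation}\label{s:lin}

Call $f:\R^k\to\g$ {\it twisted} if $f(x+z)=\Ad_{\rho(z)}f(x)$ for
$z\in\Z^k$, and similarly for maps into $G$. We write $\|f\|_l$ for the
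$C^l$ norm on $Q$. For twisted functions it is equivalent to the norm on
any fixed larger cube. If a twisted map into $G$ is close to $e_G$ on
$Q$, its logarithm is taken near $Q$ and extended as a twisted function.
Let $\osc(f,h)$ be the supremum of $|f(x)-f(y)|$ over $x\in Q$ and
$|x-y|\le h$. Write $\dw=\omega\cdot\nabla$.

Fix an integer $r\ge1$. Let $\chi$ be smooth and supported in the unit
ball, with integral $1$ and vanishing moments of orders $1,\dots,r$. For
$N\ge1$ put $P_Nf(x)=\int\chi(y)f(x-y/N)\,dy$. This operator preserves
twisted functions, commutes with $\dw$, and satisfies
\begin{equation}\label{P}
\begin{aligned}
 \|P_Nf\|_l&\le C_lN^l\|f\|_0 \,, & \|P_Nf\|_r&\le C\|f\|_r \,,\\
 \|f-P_Nf\|_0&\le CN^{-r}\|f\|_r \,,\quad &
 \|f-P_Nf\|_0&\le C\osc(f,1/N) \,.
\end{aligned}
\end{equation}

Choose commuting complex logarithms $L=(L_1,\dots,L_k)$ of the operators
$\Ad_{\rho(z)}$, for $z$ in the standard basis. If $f$ is twisted then
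$e^{-x\cdot L}f(x)$ is periodic, and we denote its Fourier coefficients
by $\hat f(n)$. The operator $\dw$ multiplies $\hat f(n)$ by
$$
  D_n=2\pi i\,\omega\cdot n+\omega\cdot L \,.
$$
The eigenvalues of $D_n$ are the numbers $2\pi i\,\omega\cdot(n+\lambda)$,
with $\lambda$ in a fixed finite subset of $\Sigma_\rho$. Since $\omega$
is nonresonant, $D_n$ is invertible for $|n|$ larger than some $n_0$.
Let $\Pi$ be the projection on the modes $|n|\le n_0$. Then
$\|\Pi f\|_0\le C\int_Q|f|$. Also, every twisted continuous solution of
$\dw f=0$ satisfies $f=\Pi f$, and so is analytic.

\begin{lemma}\label{l:lin}
Assume {\rm(\ref{D})} and let $\sigma$ be as in Theorem \ref{th1}. If
$U$ is twisted and $U$, $\dw U$ are bounded on $Q$, then
$$
  \|(1-\Pi)P_NU\|_0\le CN^\sigma\|\dw U\|_0 \,,\qquad
  \|\Pi(U-P_NU)\|_0\le CN^{-r}\|U\|_0 \,.
$$
\end{lemma}

\begin{proof}
We first check that
\begin{equation}\label{sum}
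  \sum_{n_0<|n|\le M}\|D_n^{-1}\|^2\le CM^{2\sigma} \,.
\end{equation}
Condition (\ref{D}) and the Jordan form of $\omega\cdot L$ give
$\|D_n^{-1}\|\le C|n|^{\tau\dim G}$, which proves the general case. For
compact $G$ we use R\"ussmann's argument \cite{russmann}. The $L_i$ can
be taken skew-Hermitian. For each $\lambda$, the real numbers
$\omega\cdot(n+\lambda)$ with $n_0<|n|\le M$ are at distance at least
$c'M^{-\tau}$ from zero and from each other. So the sum of their inverse
squares is at most $CM^{2\tau}$.

Fix an integer $l>\sigma$. By (\ref{P}), (\ref{sum}), Parseval's
identity and the Cauchy--Schwarz inequality, the modes $M/2<|n|\le M$
contribute at most $CM^\sigma\min(1,(N/M)^l)\|\dw U\|_0$ to
$\|(1-\Pi)P_NU\|_0$. Summing over dyadic $M$ gives the first estimate.
The second holds because $P_N$ multiplies $\hat U(n)$ by
$\int\chi(y)e^{-y\cdot(2\pi in+L)/N}dy$, which is $1+O(N^{-r})$ for
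$|n|\le n_0$.
\end{proof}

\subsection{Proof of Theorem 1: the differentiable case}\label{s:main}

It suffices to prove ii., since $r$ is arbitrary when $X$ is smooth.

Maps that satisfy the first two identities in (\ref{theta}) are the
sections of a fiber bundle $\mathcal E\to\T^k$. This is the quotient of
$\{(x,m):\pi(m)=x\ (\mathrm{mod}\,1)\}$ by
$(x,m)\mapsto(x+z,\rho(z).m)$. Embed $\mathcal E$ in a Euclidean space,
approximate $\theta$ by a trigonometric polynomial, and take the nearest
point on each fiber. This gives smooth sections $\tilde\theta$
arbitrarily close to $\theta$. For analytic data they are analytic,
since an analytic manifold embeds analytically in a Euclidean space
\cite{grauert}.

Write $\tilde\theta=R_0.\theta$. The map $R_0:\R^k\to G$ is twisted,
continuous, and as close to $e_G$ on $Q$ as we wish. By (\ref{theta}),
$$
 \tilde\theta(x+t\omega)=R_0(x+t\omega)R_0(x)^{-1}.\Phi_t(\tilde\theta(x))\,.
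$$
So $R_0$ is differentiable along $\omega$, and
$F_0=(\dw R_0)R_0^{-1}$ is the element of $\g$ that generates the
vertical vector $\dw\tilde\theta-X(\tilde\theta)$. In particular $F_0$
is of class $C^r$. We must show that $R_0$ is of class $C^s$.

Fix $\delta>0$ so that $\mu=r-\sigma-\delta>s$. We choose a large number
$\Lambda$ and put
$$
  \eps=\Lambda^{-r} \,,\qquad N_j=N_0\Lambda^j \,,\qquad P_j=P_{N_j}\,,
$$
with $N_0=1$ in this section. We then choose $\tilde\theta$ close to
$\theta$, depending on $\Lambda$. Constants denoted by $C$ do not depend
on $\Lambda$, $\tilde\theta$ or $j$. Those denoted by $K$ do not depend
on $j$. Define inductively the twisted maps
\begin{equation}\label{scheme}
  U_j=\log R_j \,,\quad V_j=P_jU_j \,,\quad R_{j+1}=e^{-V_j}R_j \,,\quad
  F_j=(\dw R_j)R_j^{-1} \,.
\end{equation}
Then $R_0=B_jR_j$, where $B_j=e^{V_0}\cdots e^{V_{j-1}}$ is smooth. We
will use the formula
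\begin{equation}\label{dexp}
  (\partial e^U)e^{-U}=\psi(\ad U)\,\partial U \,,\qquad
  \psi(w)=(e^w-1)/w \,.
\end{equation}

\begin{lemma}\label{l:small}
If $\Lambda$ is large and $\tilde\theta$ is close enough to $\theta$,
then $\eps_j=\|U_j\|_0$ satisfies $\eps_j\le\eps$ for all $j$, and
$\eps_j\to0$.
\end{lemma}

\begin{proof}
Assume $\eps_i\le\eps$ for $i\le j$. On the cube $[-1,2]^k$ the maps
$B_i=e^{U_0}e^{-U_i}$, $i\le j$, take values in a fixed compact
neighborhood of $e_G$. Since
$$
  (\partial B_j)B_j^{-1}=\sum_{i<j}\Ad_{B_i}\psi(\ad V_i)\,\partial V_i\,,
$$
the Lipschitz constant of $B_j$ on this cube is at most
$C\sum_{i<j}N_i\eps_i$. Now $U_j=\log(B_j^{-1}e^{U_0})$, and
$\eps_{j+1}\le C\|U_j-V_j\|_0\le C\osc(U_j,1/N_j)$. Therefore
\begin{equation}\label{rec}
  \eps_{j+1}\le C\osc(U_0,1/N_j)+C\sum_{i<j}\Lambda^{i-j}\eps_i \,.
\end{equation}
Take $\Lambda\ge2C+1$, so that the last term is at most $\eps/2$. The
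first term is at most $\eps/2$ if $\eps_0$ is small enough. This closes
the induction. As $U_0$ is continuous, (\ref{rec}) also gives
$\limsup\eps_j\le\frac12\limsup\eps_j$.
\end{proof}

Put $W_j=P_j(\dw U_j-F_j)$. By (\ref{dexp}),
$|\dw U_j-F_j|\le C|U_j||F_j|$ on $Q$. By the Baker--Campbell--Hausdorff
formula applied to $e^{U_j}=e^{V_j}e^{U_{j+1}}$, we have
$|U_j-V_j-U_{j+1}|\le C|V_j||U_{j+1}|$ on $Q$. Hence, for $0\le l\le r$,
\begin{gather}
 \|V_j\|_l\le C\eps N_j^l \,,\qquad
 \|W_j\|_l\le C\eps N_j^l\|F_j\|_0 \,,\label{H1}\\
 \|U_j\|_0\le C \,,\quad \|\dw U_j\|_0\le C\|F_j\|_0 \,,\quad
 \int_Q|U_j-V_j-U_{j+1}|\le C\eps\|V_j\|_0 \,.\label{H2}
\end{gather}
The next two lemmas use no other information on $U_j$. The first is the
main step, and it uses no arithmetic condition.

\begin{lemma}\label{l:error}
If $\Lambda$ is large, then $\|F_j\|_0\le KN_j^{-r+\delta}$.
\end{lemma}

\begin{proof}
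We omit the index $j$ and mark the index $j+1$ with a prime. By
(\ref{scheme}) and (\ref{dexp}),
\begin{equation}\label{gauge}
  F'=e^{-\ad V}F-\psi(-\ad V)\,\dw V \,.
\end{equation}
Since $P$ commutes with $\dw$, we have $\dw V=PF+W$. So $F'$ is $C^r$,
and
$$
 F'=(F-PF)+(e^{-\ad V}-1)F+\big(1-\psi(-\ad V)\big)PF-\psi(-\ad V)W \,.
$$
By (\ref{H1}) and the chain rule, $e^{-\ad V}-1$ and $1-\psi(-\ad V)$
have $C^l$ norm at most $C\eps N^l$ for $l\le r$. Using (\ref{P}),
(\ref{H1}) and the product inequality
$\|fg\|_r\le C(\|f\|_0\|g\|_r+\|f\|_r\|g\|_0)$, we obtain
$$
  \|F'\|_0\le CN^{-r}\|F\|_r+C\eps\|F\|_0 \,,\qquad
  \|F'\|_r\le C\|F\|_r+C\eps N^r\|F\|_0 \,.
$$
Put $E_j=N_j^{-r}\|F_j\|_r+\eps\|F_j\|_0$. Since $\eps=\Lambda^{-r}$,
these inequalities give
$$
  E_{j+1}=\Lambda^{-r}\big(N_j^{-r}\|F_{j+1}\|_r+\|F_{j+1}\|_0\big)
  \le C\Lambda^{-r}E_j \,.
$$
It remains to take $\Lambda^\delta\ge C$.
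\end{proof}

\begin{lemma}\label{l:decay}
If $\Lambda$ is large, then $\|V_j\|_0\le KN_j^{-\mu}$.
\end{lemma}

\begin{proof}
Write
\begin{align*}
 V_{j+1}={}&(1-\Pi)V_{j+1}+\Pi(V_{j+1}-U_{j+1})\\
 &+\Pi(U_j-V_j)-\Pi(U_j-V_j-U_{j+1}) \,.
\end{align*}
By Lemmas \ref{l:lin} and \ref{l:error} and by (\ref{H2}), the first
term is bounded by $KN_j^{-\mu}$, the next two by $CN_j^{-r}$, and the
last by $C\eps\|V_j\|_0$. Thus
$$
  \|V_{j+1}\|_0\le C\Lambda^{-r}\|V_j\|_0+KN_j^{-\mu} \,.
$$
As $\mu<r$, we may assume $C\Lambda^{-r}\le\frac12\Lambda^{-\mu}$, and
the claim follows by induction.
\end{proof}

Since $\|U_j\|_0\le\|U_{j+1}\|_0+C\|V_j\|_0$ and $U_j\to0$, Lemma
\ref{l:decay} gives $\|U_j\|_0\le KN_j^{-\mu}$. By (\ref{P}),
$\|V_j\|_l\le KN_j^{l-\mu}$ for $l\le r$. Interpolation gives
$\|V_j\|_{C^s}\le KN_j^{s-\mu}$, which is summable. Twisted functions of
class $C^s$ form a Banach Lie algebra. So, for $J$ large, the
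Baker--Campbell--Hausdorff series shows that
$\log(e^{V_J}\cdots e^{V_j})$ converges in $C^s$ as $j\to\infty$. Its
limit is $U_J$, because $R_{j+1}\to e_G$. Hence $R_0=B_Je^{U_J}$ is of
class $C^s$, and so is $\theta=R_0^{-1}.\tilde\theta$. \qed

\subsection{Proof of Theorem 1: the analytic case}

We now know that $\theta$ is smooth, so that Newton's method can be
applied. Take $\tilde\theta$ analytic. Then $U=\log R_0$ is smooth and
as small in $C^0$ as we wish, and $F=F_0$ is analytic. For $0<h\le1$ let
$|f|_h$ be the supremum on $Q+i[-h,h]^k$ of the holomorphic extension of
$f$. Replacing $e^U$ by $e^{-V}e^U$, with $V$ analytic and twisted,
replaces $F$ by the function $F'$ in (\ref{gauge}).

First let $V$ be the real part of the Fourier truncation of $U$ at order
$N$. The coefficients $\hat U(n)$ decay rapidly. So each derivative of
$V$, and hence of $F'$, is bounded on the strip of width $1/N$ uniformly
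in large $N$. On $Q$, each derivative of $F'$ is $O(N^{-l})$ for every
$l$, because (\ref{gauge}) vanishes for $V=U$. Taylor's formula gives
$|F'|_{1/N}=O(N^{-l})$ for every $l$. We may therefore assume that
$\|U\|_0$ is small and $|F|_h\le h^l$, with $l$ as large and $h$ as
small as we wish.

For each $|n|\le n_0$ choose a complement to the range of $D_n$. Solving
mode by mode and taking real parts, we obtain linear operators
$\mathcal L$ and $\Pi'$ on real twisted functions such that
\begin{gather*}
 f=\dw\mathcal Lf+\Pi'f \,,\qquad \Pi'\dw=0 \,,\\
 |\Pi'f|_h\le C\|f\|_0 \,,\qquad
 |\mathcal Lf|_{h-\eta}\le C\eta^{-a}|f|_h \quad(0<\eta<h)\,,
\end{gather*}
for some $a>0$. The first two identities show that $\Pi'$ is a
projection.

Take $V=\mathcal LF$ and $U'=\log(e^{-V}e^U)$. If $|V|_{h-\eta}\le1$,
then (\ref{gauge}) gives $F'=\Pi'F+W$ with
$|W|_{h-\eta}\le C\eta^{-a}|F|_h^2$. Hence $F'-\Pi'F'=W-\Pi'W$. The
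existence of $U'$ controls the remaining term:
$$
 |\Pi'F'|_{h-\eta}=|\Pi'(F'-\dw U')|_{h-\eta}
 \le C\|U'\|_0\|F'\|_0\le\tfrac12|F'|_{h-\eta} \,,
$$
as long as $\|U'\|_0$ is small. Thus
$|F'|_{h-\eta}\le C\eta^{-a}|F|_h^2$.

Iterate this step with $\eta=2^{-j-2}h$, $j\ge0$. Since $h^{-a}|F|_h$ is
initially small, the errors tend to zero, and the sum of the norms
$|V|_{h/2}$ is at most $Ch^{-a}|F|_h$. In particular $\|U'\|_0$ stays
small. In the limit $e^U=e^{V_\infty}e^{U_\infty}$, with $V_\infty$
analytic and $\dw U_\infty=0$. By Section \ref{s:lin}, $U_\infty$ is
analytic too. So $\theta$ is analytic. \qed

\subsection{Proof of Theorem 2}

The equivalence of (a), (b) and (c) follows from classical arguments on
equicontinuous flows. Use a $G$-invariant distance on $\cR$, and let $H$
be the uniform closure of $\{\Phi_t:t\ge0\}$.

{\it Each of (a), (b) implies that $H$ is compact.} Assume (a), at the
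point $m_0$, and let $\beta>0$. The balls of some fixed radius about the
points of $G.m_0$ have forward images of diameter less than $\beta$.
Their union is open and $G$-invariant, so every forward trajectory
enters it. Hence $\{\Phi_t\}_{t\ge0}$ is equicontinuous at every point,
and $H$ is compact. Now assume (b), at $m_0$. By Bochner's criterion,
every sequence $\Phi_{t_n}$ has a subsequence that converges uniformly
on the trajectory of $m_0$. It then converges uniformly on the union of
the $G$-translates of this trajectory, which is dense in $\cR$.

{\it If $H$ is compact then (c) holds.} The set $H$ is a connected
abelian semigroup of surjective maps. For $h\in H$, the compact
semigroup $hH$ contains an idempotent, and a surjective idempotent is
the identity. So $H$ is a compact group. Its elements commute with $G$
and cover translations, which gives a surjective homomorphism
$p:H\to\T^k$. An element of $H$ is determined by its value at $\m$, by
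the density just noted. So $\ker p$ is isomorphic to a closed abelian
subgroup of $G$. The character group of $H$ is therefore finitely
generated, and $H$ is a torus. Write $\Phi_t=\exp(t\Omega)$, and choose
a linear right inverse $\varsigma$ of $dp$ with
$\varsigma(\omega)=\Omega$. Then
\begin{equation}\label{canon}
  \Theta_x=\exp\varsigma(x)
\end{equation}
is a lifted action.

{\it Consequences of (c).} Let $\Theta$ be any lifted action and
$\Gamma$ the closure of the group of its phases. The formula
$(y,\gamma):g.\theta(x)\mapsto g\gamma.\theta(x+y)$ defines a free
action of the compact abelian Lie group
$$
  H'=(\R^k\times\Gamma)\big/\{(z,\rho(z)^{-1}):z\in\Z^k\} \,.
$$
This action commutes with $G$ and is as regular as $\theta$. The flow is
a one-parameter subgroup of $H'$, which proves (a) and (b). Its closure
$H$ is a torus that acts freely, and $\Omega$ is nonresonant because the
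flow is dense in $H$.

The kernel $A$ of $p:H\to\T^k$ is a closed subgroup of $\Gamma$. So
$d=\dim A\le\rank G$ and $\dim H=k+d$. The group $H\times G$ acts
transitively on $\cR$, and the stabilizer of $\m$ is
$\{(\gamma,\gamma^{-1}):\gamma\in A\}$. Hence $\cR\cong(H\times G)/A$
and $\cR/H\cong G/A$. These identifications are smooth or analytic if
$\Theta$ is. This proves i. and the first assertion of ii.

Assume that $\Omega$ is Diophantine. The phases of the lifted action
(\ref{canon}) lie in $A$. Extend the weights of $A$ on $\g_\C$ to
characters $w_1,\dots,w_e\in\Z^{k+d}$ of $H$, and identify $p$ with an
integer matrix. Every $\lambda\in\Sigma_\rho$ has the form
$\varsigma^Tw_i+n$ with $n\in\Z^k$, and then
$\omega\cdot\lambda=\Omega\cdot(w_i+p^Tn)$. Since $p^T$ is injective,
(\ref{D}) holds. Theorem \ref{th1} now completes the proof of ii.

Finally, the character group $\hat H$ contains $\Z^k$, with quotient
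$\hat A$. This quotient is the sum of $\Z^d$ and a finite group of
exponent $q$. So $\hat H$ embeds with finite index in
$q^{-1}\Z^k\oplus\Z^d$, extending the inclusion of $\Z^k$. The dual of
this embedding is the covering in iii. \qed

\subsection{Proof of Theorem 3}

Since (\ref{D}) fails, there are $\lambda_l\in\Sigma_\rho$ with
$|\lambda_l|\to\infty$ and $|\omega\cdot\lambda_l|\le|\lambda_l|^{-l}$.
We may assume that they lie in one coset of $\Z^k$, with a common
eigenvector $v$ such that $\mathrm{Re}\,v\ne0$. The functions
$Y_l(x)=\mathrm{Re}(e^{2\pi i\lambda_l\cdot x}v)$ are twisted and
satisfy
$$
  \|Y_l\|_j\le C_j|\lambda_l|^j \,,\qquad
  \|\dw Y_l\|_j\le C_j|\lambda_l|^{j-l} \,.
$$
The points $x_l=\mathrm{Re}\,\lambda_l/(2|\mathrm{Re}\,\lambda_l|^2)$
tend to $0$, and $Y_l(0)-Y_l(x_l)\to2\,\mathrm{Re}\,v$.

Let $a_j=2^{-j^2}a$ with $a>0$ small. Put $S_0=e_G$,
$S_j=S_{j-1}\exp(a_jY_{l_j})$ and $F_j=(\dw S_j)S_j^{-1}$. By
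(\ref{dexp}),
$$
  F_j-F_{j-1}=a_j\Ad_{S_{j-1}}\psi(a_j\ad Y_{l_j})\,\dw Y_{l_j} \,.
$$
So we can choose $l_j>l_{j-1}$ so large that
$\|F_j-F_{j-1}\|_j\le2^{-j}$, and that both $|x_{l_j}|$ and the distance
from $S_{j-1}(x_{l_j})$ to $S_{j-1}(0)$ are at most $a_j/j$. Then $S_j$
converges locally uniformly to a twisted map $R$, and $(\dw R)R^{-1}=F$
with $F=\lim F_j$ smooth. Since $\sum_{i>j}a_i=o(a_j)$, the distance
from $R(x_{l_j})$ to $R(0)$ is at least $c'a_j$ for large $j$. Hence $R$
is not Lipschitz at $0$.

On the bundle $\cR_\rho$ of Example 2 put $\tilde\theta(x)=[x,e_G]$. Let
$X$ be the invariant vector field for which
$\dw\tilde\theta-X(\tilde\theta)$ is generated by $F$. Then
$\theta=R^{-1}.\tilde\theta$ satisfies (\ref{theta}). It defines a
lifted action $\Theta$ with phases $\rho$ that is not $C^1$.

Suppose that $\Theta'$ is a lifted action of class $C^1$, with
associated maps $\theta'$ and $\rho'$. Define $Z_x$ by
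$\Theta_x\Theta'_{-x}(\theta'(y))=Z_x(y).\theta'(y)$. This map is
continuous, twisted with respect to $\rho'$, and constant along
$\omega$. For small $x$ it has a logarithm, which is analytic by Section
\ref{s:lin}. So every $\Theta_x$ is a $C^1$ diffeomorphism. A continuous
action of a Lie group by $C^1$ diffeomorphisms is jointly $C^1$
\cite[Chapter V]{MZ}. This is a contradiction. \qed

\subsection{Proof of Theorem 4}

{\it Case i.} We show that $\theta$ agrees almost everywhere with a
continuous map; Theorem \ref{th1} then applies. Give $G$ a bi-invariant
distance $d_G$. Let $\Log:G\to\g$ be $\log$ multiplied by a smooth
conjugation-invariant cutoff that equals $1$ near $e_G$. Fix $r>\sigma$,
and $\delta$ with $\mu>0$. We run the scheme (\ref{scheme}) with $\Log$
in place of $\log$ and with $N_0$ large.

To define $\tilde\theta$, mollify the section $\theta$ of the embedded
bundle $\mathcal E$ at scale $1/N_0$ and project on the fibers, as in
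\cite{BN}. By hypothesis i., this is possible for large $N_0$. As
$N_0\to\infty$, the Lipschitz constant of $\tilde\theta$ is $o(N_0)$,
and the averages of $\dist(\tilde\theta,\theta)$ over balls of radius
$1/N_0$ tend to zero uniformly. As before, $F_0$ is smooth; derivatives
along $\omega$ are now taken in the sense of distributions. Put
$$
  \eps_j=\sup_x\av_{B(x,1/N_j)}d_G(R_j,e_G) \,,\qquad
  \eta_j=\sup_x\mo(R_0,B(x,2/N_j)) \,.
$$
Then $\eta_j\to0$, and both $\eps_0$ and $\sup_j\eta_j$ are as small as
we wish if $N_0$ is large. Moreover $\|V_j\|_l\le C_lN_j^l\eps_j$.

Assume $\eps_i\le\eps$ for $i\le j$, and let
$\kappa_j=\sum_{i<j}\Lambda^{i-j}\eps_i$. The Lipschitz constant of
$B_j$ is at most $CN_j\kappa_j$. Given $x$, choose $g\in G$ such that
$\av_{B(x,2/N_j)}d_G(R_0,g)\le\eta_j$, and put $g'=B_j(x)^{-1}g$. On
this ball
$$
  d_G(R_j,g')\le d_G(R_0,g)+C\kappa_j \,.
$$
Averaging shows that $g'$ is close to $e_G$, and that
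$|V_j-\log g'|\le C(\eta_j+\kappa_j)$ on $B(x,1/N_j)$. Hence, on the
latter ball,
$$
  d_G(R_{j+1},e_G)=d_G(R_j,e^{V_j})\le d_G(R_0,g)+C(\eta_j+\kappa_j)\,.
$$
Averaging over $B(x,1/N_{j+1})$ gives
$\eps_{j+1}\le C\Lambda^k\eta_j+C\kappa_j$. This replaces (\ref{rec}).
Choosing first $\Lambda$ and then $N_0$, we get $\eps_j\le\eps$ and
$\eps_j\to0$ as in Lemma \ref{l:small}.

The map $\Log$ is smooth, and its differential at $e_G$ is the identity.
So $|\dw U_j-F_j|\le Cd_G(R_j,e_G)|F_j|$. Also
$$
  |\Log(e^Vg)-V-\Log g|\le C|V|\,d_G(g,e_G)
$$
for small $V$ and all $g$, because the expression on the left vanishes
for $V=0$ and for $g=e_G$. These inequalities give (\ref{H1}) and
(\ref{H2}). Lemmas \ref{l:error} and \ref{l:decay} therefore apply, and
$B_j$ converges uniformly. Since $R_0=B_jR_j$ and $R_j\to e_G$ in
$L^1(Q)$, the map $R_0$ agrees almost everywhere with a continuous one.

\medskip\noindent
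{\it Case ii.} We reduce to case i. The differential $T\Phi_t$ preserves
the infinitesimal generators of $G$, so it is bounded on vertical
vectors uniformly in $t$. It also projects to the identity. Splitting
time into unit steps gives $|T\Phi_t\,v|\le C|v|+C|t|\,|T\pi\,v|$. Join
$m$ to $m'$ by a horizontal lift of a shortest segment in $\T^k$,
followed by a vertical path. We obtain
\begin{equation}\label{lip}
 \dist(\Phi_tm,\Phi_tm')\le C\dist(m,m')+C|t|\dist(\pi m,\pi m') \,.
\end{equation}

Fix a small $\beta>0$. For $0\le i\le\beta h^{-2}$ let $\mathcal B_i$ be
the ball of radius $h$ with center $x+3ih\,\omega/|\omega|$. For small
$h$ these balls are disjoint in $\T^k$. Otherwise some nonzero
$z\in\Z^k$ would satisfy $\dist(z,\R\omega)\le2h$ and
$|z|\le3\beta/h+2h$, which gives $c\le6\beta+4h^2$. By disjointness and
Jensen's inequality,
$$
 \sum_i\mo(\theta,\mathcal B_i)^p\le
 Ch^{-k}\sup_{|y|\le2h}\int_Q\dist(\theta(x'+y),\theta(x'))^p\,dx'
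 =o(h^{-2}) \,.
$$
So $\min_i\mo(\theta,\mathcal B_i)\to0$ as $h\to0$, uniformly in $x$. By
(\ref{theta}) and (\ref{lip}),
$\mo(\theta,\mathcal B_0)\le C\mo(\theta,\mathcal B_i)+C\beta$ for every
$i$. As $\beta$ is arbitrary, hypothesis i. holds. \qed

\begin{thebibliography}{99}
\small

\bibitem{AS} T. Alazard and C. Shao, {\it Paracomposition operators and
paradifferential reducibility}. arXiv:2410.17211.

\bibitem{bony} J.-M. Bony, {\it Calcul symbolique et propagation des
singularit\'es pour les \'equations aux d\'eriv\'ees partielles non
lin\'eaires}. Ann. Sci. \'Ecole Norm. Sup. {\bf14} (1981), 209--246.

\bibitem{BN} H. Brezis and L. Nirenberg, {\it Degree theory and BMO, I}.
Selecta Math. {\bf1} (1995), 197--263.

\bibitem{eliasson} L.H. Eliasson, {\it Ergodic skew-systems on
$\T^d\times SO(3,\R)$}. Ergodic Theory Dynam. Systems {\bf22} (2002),
1429--1449.

\bibitem{FGG} F. Fass\`o, L.C. Garc\'{\i}a-Naranjo and A. Giacobbe,
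{\it Quasi-periodicity in relative quasi-periodic tori}.
arXiv:1411.7976.

\bibitem{FK09} B. Fayad and R. Krikorian, {\it Rigidity results for
quasiperiodic $SL(2,\R)$-cocycles}. J. Mod. Dyn. {\bf3} (2009),
479--510.

\bibitem{FK18} B. Fayad and R. Krikorian, {\it Some questions around
quasi-periodic dynamics}. arXiv:1809.10375.

\bibitem{field} M.J. Field, {\it Equivariant dynamical systems}. Trans.
Amer. Math. Soc. {\bf259} (1980), 185--205.

\bibitem{grauert} H. Grauert, {\it On Levi's problem and the imbedding
of real-analytic manifolds}. Ann. of Math. {\bf68} (1958), 460--472.

\bibitem{HP} X. Hou and G. Popov, {\it Rigidity of reducibility of
Gevrey quasi-periodic cocycles on $U(n)$}. Bull. Soc. Math. France
{\bf144} (2016), 1--52.

\bibitem{HY} X. Hou and J. You, {\it Local rigidity of reducibility of
analytic quasi-periodic cocycles on $U(n)$}. Discrete Contin. Dyn. Syst.
{\bf24} (2009), 441--454.

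\bibitem{kar-rig} N. Karaliolios, {\it Differentiable rigidity for
quasiperiodic cocycles in compact Lie groups}. arXiv:1407.4799.

\bibitem{kar-mem} N. Karaliolios, {\it Global aspects of the
reducibility of quasiperiodic cocycles in semisimple compact Lie
groups}. arXiv:1505.04562.

\bibitem{kar-spec} N. Karaliolios, {\it Continuous spectrum or
measurable reducibility for quasiperiodic cocycles in
$\T^d\times SU(2)$}. arXiv:1512.00057.

\bibitem{krik-ast} R. Krikorian, {\it R\'eductibilit\'e des syst\`emes
produits-crois\'es \`a valeurs dans des groupes compacts}. Ast\'erisque
{\bf259} (1999).

\bibitem{krik-sl2} R. Krikorian, {\it Reducibility, differentiable
rigidity and Lyapunov exponents for quasi-periodic cocycles on
$\T\times SL(2,\R)$}. arXiv:math/0402333.

\bibitem{krupa} M. Krupa, {\it Bifurcations of relative equilibria}.
SIAM J. Math. Anal. {\bf21} (1990), 1453--1486.

\bibitem{MZ} D. Montgomery and L. Zippin, {\it Topological
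Transformation Groups}. Interscience, New York, 1955.

\bibitem{russmann} H. R\"ussmann, {\it On optimal estimates for the
solutions of linear partial differential equations of first order with
constant coefficients on the torus}. Lecture Notes in Phys. {\bf38}
(1975), 598--624.

\bibitem{tao} T. Tao, {\it Global regularity of wave maps II. Small
energy in two dimensions}. Comm. Math. Phys. {\bf224} (2001), 443--544.

\bibitem{zenkov} D.V. Zenkov and A.M. Bloch, {\it Dynamics of the
$n$-dimensional Suslov problem}. J. Geom. Phys. {\bf34} (2000),
121--136.

\end{thebibliography}
\end{document}
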